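\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Bl}{\operatorname{Bl}}

\title{Non-finitely generated Cox rings and Euler's identity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez and Karu found conditions under which the blowup of a toric surface or threefold at a general point has a non-finitely generated Cox ring. We give one short proof of both theorems. It rests on Euler's identity for homogeneous polynomials and works in every dimension.
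\end{abstract}
\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

The purpose of this note is to simplify the proofs of the two main theorems of Gonz\'alez and Karu \cite{GK2}. They concern the blowup $X$ of a projective toric variety $X_\Delta$ at the identity $t_0$ of its torus. As in \cite{GK2}, we call $X$ a Mori Dream Space (MDS) if the $k$-algebra
\[ \Cox(X)=\bigoplus_{[D]\in\Cl(X)}H^0(X,\cO_X(D)) \]
is finitely generated, whether or not $X$ is $\QQ$-factorial.

The first non-MDS of this kind are due to Goto, Nishida and Watanabe \cite{GNW}. Castravet and Tevelev \cite{CT} treated them geometrically. Gonz\'alez and Karu then found a criterion for triangles $\Delta$ in \cite{GK1}, and extended it to $4$-gons and to dimension $3$ in \cite{GK2}. For triangles of width less than $1$ more is now known: Inagawa and Kurano \cite{IK} proved a necessary and sufficient condition, settling a conjecture of He \cite{He1}, by studying line bundles on thickenings of the negative curve. The simplified arguments of Gonz\'alez Anaya, Gonz\'alez and Karu \cite{GGK} deal with triangles whose negative curve has higher multiplicity at $t_0$. Other criteria in higher dimension were given by He \cite{He2} and by Laface and Ugaglia \cite{LU}.

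We keep the strategy of \cite{GK1,GK2}, which is to find a nef divisor all of whose multiples have a base point at the left vertex of $\Delta$. This comes down to showing that certain Laurent polynomials $f$ have coefficient zero at that vertex. In \cite{GK2} the coefficient is isolated by a differential operator whose order grows with the multiple. Following an observation of Castravet \cite{Castravet}, the operator is found by solving an interpolation problem. This is done once in the plane and again in space, where the common zeros of a family of solutions have to be classified.

We instead apply to $f$ a single operator of order one, the Euler operator centered at $t_0$. The result is an explicit congruence for the terms of $f$ next to the vertex, and differentiating it ends the proof. No interpolation problem has to be solved. The geometric part is also shorter: nefness is checked directly, with no need to find the Picard number or any face of the Mori cone. Since the dimension plays no role, we obtain both theorems from one statement, Theorem~\ref{thm-all}.

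\section{Statement of the main results.}

Our reference for toric varieties is \cite{Fulton}. Throughout, $\Delta$ is a full-dimensional rational polytope and $X=\Bl_{t_0}X_\Delta$. The first coordinate $x$ attains its minimum $x_L$ on $\Delta$ only at a vertex $P_L$, and its maximum $x_R$ only at a vertex $P_R$. The width of $\Delta$ is $w=x_R-x_L$.

\subsection{The case of surfaces.}

Let $\Delta$ be a convex $4$-gon with vertices $(0,0)$, $(0,1)$, $P_L=(x_L,y_L)$ and $P_R=(x_R,y_R)$, possibly degenerating to a triangle. Suppose that $x_L<0<x_R$ and $0\le y_R/x_R<1$, and put $s=(y_R-y_L)/w$. Take $m$ large with $m\Delta$ integral. The lattice points of $m\Delta$ with $x=i$ form its column $i$.

\begin{theorem}[{\cite[Theorem 2.1]{GK2}}]\label{thm-2D}
Write the points of column $mx_L+1$ as $(mx_L+1,b+i)$, $0\le i<n$. Then $X$ is not a MDS provided that:
\begin{enumerate}
\item $w\le 1$.
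\item \begin{enumerate}
 \item Column $mx_R-i$ has $i+1$ points for $0\le i<n$.
 \item $my_L\notin\{b+1,\ldots,b+n-1\}$.
 \end{enumerate}
\item $my_L\ne b-ns$.
\end{enumerate}
Condition (3) may be omitted if $w<1$ and $\Delta$ is not a triangle.
\end{theorem}

\subsection{Higher dimensional varieties.}

Let $\Delta$ be the bipyramid over the triangle $(0,0,0)$, $(0,1,0)$, $(0,0,1)$ with apexes $P_L=(x_L,y_L,z_L)$ and $P_R=(x_R,y_R,z_R)$. The segment $P_LP_R$ meets the triangle, possibly on its boundary, so tetrahedra are included. Suppose that $x_L<0<x_R$ and $0\le y_R/x_R,\ z_R/x_R<1$, and write $P_R-P_L=w(1,s_y,s_z)$. Again take $m$ large with $m\Delta$ integral. The lattice points of $m\Delta$ with $x=i$ form a triangular array, called slice $i$. Its size is the number of points along a side.

\begin{theorem}[{\cite[Theorem 2.3]{GK2}}]\label{thm-3D}
Write the points of slice $mx_L+1$ as $(mx_L+1,b+i,c+j)$, where $i,j\ge0$ and $i+j<n$. Then $X$ is not a MDS provided that:
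\begin{enumerate}
\item $w\le 1$.
\item \begin{enumerate}
 \item Slice $mx_R-i$ has size $i+1$ for $0\le i<n$.
 \item $(my_L,mz_L)\ne(b+i,c+j)$ whenever $i,j\ge1$ and $i+j<n$.
 \end{enumerate}
\item \begin{enumerate}
 \item $(my_L,mz_L)\ne(b-ns_y,c-ns_z)$.
 \item None of the following occurs:
  \begin{enumerate}
  \item $s_y=0$, $my_L=b$ and $c<mz_L<c+n$;
  \item $s_z=0$, $mz_L=c$ and $b<my_L<b+n$;
  \item $s_y+s_z=-1$, $my_L+mz_L=b+c+n$, $b<my_L$ and $c<mz_L$.
  \end{enumerate}
 \end{enumerate}
\end{enumerate}
\end{theorem}

These conditions become shorter in barycentric coordinates. Let $\Delta$ now lie in $\RR\times\RR^r$, $r\ge1$, and write $P_R-P_L=w(1,s)$ with $s=(s_1,\ldots,s_r)$. Let $\sigma_L$ and $\sigma_R$ be the cones spanned by $\Delta-P_L$ and $\Delta-P_R$, and set
\[ L=\{q\in\ZZ^r:(1,q)\in\sigma_L\},\qquad R_i=\{q\in\ZZ^r:(-i,q)\in\sigma_R\}. \]
Let $\Sigma\subset\RR^r$ be the convex hull of $0$ and the standard basis vectors.

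\begin{theorem}\label{thm-all}
Let $n\ge1$ be an integer and let $a=(a_1,\ldots,a_r)\in\ZZ^r$. Define $a_0$ and $s_0$ by
\[ a_0+a_1+\cdots+a_r=n,\qquad s_0+s_1+\cdots+s_r=-1. \]
Then $X$ is not a MDS provided that:
\begin{enumerate}
\item[(A)] $\Delta$ contains a rational translate of $\{0\}\times w\Sigma$.
\item[(B)] $a+L\subset(n-1)\Sigma$, and $R_i\subset i\Sigma$ for $0\le i<n$.
\item[(C)] $a_i+ns_i\ne0$ for some $i\in\{0,\ldots,r\}$.
\item[(D)] $a_j\le0$ and $(a_j,s_j)\ne(0,0)$ for some $j\in\{0,\ldots,r\}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-empty}
If $L$ is empty, then (B), (C) and (D) hold with $n=1$ and $a_1\ll0$, so (A) alone suffices.
\end{remark}

\begin{example}
Let $r\ge2$ and $s=(\frac12,\ldots,\frac12)$. Let $\Delta$ be the convex hull of $\{0\}\times\Sigma$, $P_L=-\frac23(1,s)$ and $P_R=\frac13(1,s)$. Then $w=1$, and $L=(s+\frac32\Sigma)\cap\ZZ^r$ has no point other than $(1,\ldots,1)$. The theorem applies with $n=1$ and $a=(-1,\ldots,-1)$. The case $r=2$ is \cite[Example 2.8]{GK2}.
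\end{example}

\section{Proof of Theorem~\ref{thm-all}}

A rational translation of $\Delta$ changes neither $X$ nor the hypotheses, so we assume that $\{0\}\times w\Sigma\subset\Delta$. Let $H$ be the pullback to $X$ of the ample $\QQ$-Cartier divisor given by $\Delta$, let $E$ be the exceptional divisor, and put
\[ D=H-wE. \]
Write $x,y_1,\ldots,y_r$ for the coordinates on the torus. Let $m$ be a positive integer with $m\Delta$ integral, and set $M=mw$. The sections of $mD$ are the Laurent polynomials supported in $m\Delta$ that vanish to order at least $M$ at $t_0$. Such a section vanishes at the torus fixed point $p_L$ given by $P_L$ exactly when its coefficient at $mP_L$ is zero.

\begin{lemma}\label{lem-nef}
The divisor $D$ is nef.
\end{lemma}

\begin{proof}
Let $C\subset X$ be an irreducible curve. If $C$ lies in $E$ or misses $E$, then $E\cdot C\le0\le H\cdot C$, so $D\cdot C\ge0$. Otherwise $C$ is the strict transform of a curve through $t_0$. By (A), the polynomials $(y_j-1)^M$ are sections of $mD$. If one of them is not identically zero on $C$, then $D\cdot C\ge0$.

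In the remaining case $C$ comes from the subgroup $y_1=\cdots=y_r=1$, which has coordinate $x$. It is smooth at $t_0$, so $E\cdot C=1$. The monomials in $m\Delta$ generate $\cO_X(mH)$. They restrict to powers of $x$ whose extreme exponents are $mx_L$ and $mx_R$, so $mH\cdot C=mw$. Thus $D\cdot C=0$.
\end{proof}

The next lemma is standard \cite{HuKeel,BH}. We recall the argument to show that it needs neither $\QQ$-factoriality nor a free class group.

\begin{lemma}\label{lem-MDS}
If $X$ is a MDS, then a positive multiple of $D$ has a section that does not vanish at $p_L$.
\end{lemma}

\begin{proof}
By Gordan's lemma, the subring of $\Cox(X)$ with degrees in $\Pic(X)$ has finitely many homogeneous generators. Let $K\subset\Pic(X)_\QQ$ be the cone spanned by the degrees of those generators that do not vanish at $p_L$. Every section is a linear combination of monomials in the generators. Hence a class lies in $K$ if and only if a positive multiple of it has a section not vanishing at $p_L$.

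For $A$ ample and $\epsilon>0$ rational, $D+\epsilon A$ is the sum of a nef and an ample class. It is therefore ample \cite[Corollary 1.4.10]{Lazarsfeld} and lies in $K$. A finitely generated cone is closed, so $D\in K$.
\end{proof}

Theorem~\ref{thm-all} now follows from the next proposition, which is proved in Section~\ref{sec-euler}.

\begin{proposition}\label{prop-vertex}
Assume (B), (C) and (D). For every $m$ as above, every section of $mD$ has coefficient zero at $mP_L$.
\end{proposition}

\section{Vanishing at the left vertex.}\label{sec-euler}

Write $y=(y_1,\ldots,y_r)$ and $\partial_j=\partial/\partial y_j$. Let $\fm$ be the ideal of $k[y_1^{\pm1},\ldots,y_r^{\pm1}]$ generated by the $y_j-1$, and let
\[ \theta=\sum_{j=1}^r(y_j-1)\partial_j. \]
Euler's identity says that $\theta-i$ kills every form of degree $i$ in the $y_j-1$. It follows that $\theta-i$ maps $\fm^i$ into $\fm^{i+1}$.

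\begin{lemma}\label{lem-euler}
Let $f=\sum_{i=0}^M f_i(y)x^i$ be a Laurent polynomial vanishing to order at least $M$ at $t_0$. Suppose that $f_{M-i}$ is a polynomial of degree at most $i$ for each $i<n$. Then
\[ f_1\equiv(\theta-M)f_0\pmod{\fm^{n+1}}. \]
\end{lemma}

\begin{proof}
Expand $f=\sum_{i=0}^M g_i(y)(x-1)^{M-i}$. The vanishing at $t_0$ gives $g_i\in\fm^i$, so $(\theta-i)g_i\in\fm^{n+1}$ for $i\ge n$. For $i<n$, the coefficient $g_i$ is a linear combination of $f_M,\ldots,f_{M-i}$, hence a polynomial of degree at most $i$. As it lies in $\fm^i$, it is a form of degree $i$ in the $y_j-1$, and $(\theta-i)g_i=0$. Therefore
\[ (x-1)\partial_xf+(\theta-M)f=\sum_{i=0}^M(x-1)^{M-i}(\theta-i)g_i\equiv0\pmod{\fm^{n+1}}. \]
Now set $x=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-vertex}]
Suppose that a section $f$ has coefficient $1$ at $mP_L$. Multiply $f$ by the monomial that moves $mP_R$ to $(M,0)$. This moves $mP_L$ to $(0,-Ms)$. By (B), Lemma~\ref{lem-euler} applies to $f$, and
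\[ f_0=y^{-Ms},\qquad f_1=y^{-Ms-a}h(y), \]
where $h$ is a polynomial of degree at most $n-1$. Since $\theta f_0=-Mf_0\sum_{j=1}^r s_j(1-1/y_j)$, the lemma reads
\[ h\equiv My^a\Big(s_0+\frac{s_1}{y_1}+\cdots+\frac{s_r}{y_r}\Big)\pmod{\fm^{n+1}}. \]
Homogenize by replacing $y_j$ with $y_j/y_0$ and multiplying by $y_0^{n-1}$. We find that
\[ G=y_0^{a_0}\cdots y_r^{a_r}\Big(\frac{s_0}{y_0}+\cdots+\frac{s_r}{y_r}\Big) \]
differs from a polynomial of degree less than $n$ by a function vanishing to order at least $n+1$ at $\one=(1,\ldots,1)$. So all partial derivatives of $G$ of order $n$ vanish at $\one$.

Take $j$ as in (D), and write $[t]_l=t(t-1)\cdots(t-l+1)$, with $[t]_0=1$. Because $\sum_{i\ne j}s_i=-(1+s_j)$, we have
\begin{equation}\label{eq-pure}
\begin{split}
0=\partial_j^nG(\one)&=s_j[a_j-1]_n-(1+s_j)[a_j]_n\\
&=-[a_j-1]_{n-1}(a_j+ns_j).
\end{split}
\end{equation}
The first factor is nonzero since $a_j\le0$. Hence $s_j=-a_j/n$. By (D) this forces $a_j<0$. It also gives
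\[ s_j[a_j-1]_{n-1}=-\tfrac1n[a_j]_n=\big(1+s_j-\tfrac1n\big)[a_j]_{n-1}. \]
So for every $i\ne j$,
\begin{align*}
0=\partial_i\partial_j^{n-1}G(\one)&=a_is_j[a_j-1]_{n-1}-\big((1+s_j)a_i+s_i\big)[a_j]_{n-1}\\
&=-\tfrac1n[a_j]_{n-1}(a_i+ns_i).
\end{align*}
Here $[a_j]_{n-1}\ne0$ since $a_j<0$. Thus $a_i+ns_i=0$ for all $i$, which contradicts (C).
\end{proof}

\begin{remark}
Lemma~\ref{lem-euler} may be viewed as dual to the recurrence that Gonz\'alez and Karu derive for their interpolating polynomials in \cite[Section 4]{GK2}. The product in \eqref{eq-pure} corresponds to the one in their Lemma 4.1.
\end{remark}

\section{Proofs in dimensions $2$ and $3$.}

It remains to match the hypotheses of Theorems~\ref{thm-2D} and~\ref{thm-3D} with those of Theorem~\ref{thm-all}. Take $r=1$ and $a=my_L-b$ in the first case, and $r=2$ and $a=(my_L-b,mz_L-c)$ in the second.

In both cases $\Delta$ contains $\{0\}\times\Sigma$ and $w\le1$, so (A) holds. By Remark~\ref{rem-empty} we may assume that $n\ge1$. As $m$ is large, $L$ and $R_i$, $i<n$, are the columns or slices $mx_L+1$ and $mx_R-i$, measured from $mP_L$ and $mP_R$ respectively. In particular, $a+L=(n-1)\Sigma\cap\ZZ^r$ and $R_0=\{0\}$.

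Write $P_R=x_R(1,v)$, so that $v\in[0,1)^r$. Then $R_1=(-v+x_R^{-1}\Sigma)\cap\ZZ^r$ is cut out of $\ZZ^r_{\ge0}$ by an upper bound on the sum of the coordinates. If $n\ge2$, condition (2a) therefore gives $R_1=\Sigma\cap\ZZ^r$. Adding up elements of $R_1$ shows that $R_i\supset i\Sigma\cap\ZZ^r$. For $i<n$ these two sets have the same number of points by (2a), so they are equal. This proves (B).

\begin{proof}[Proof of Theorem~\ref{thm-2D}]
Condition (3) says that $a_1+ns_1=-(a_0+ns_0)$ is nonzero. Condition (2b) says that $a_1\le0$ or $a_0\le0$. Together they give (C) and (D).

Now suppose that (3) fails, $w<1$ and $\Delta$ has four vertices. Move the lines of the two sides through $P_L$ upward by a small rational $\epsilon>0$. The new $4$-gon has the same normal fan and the same width, so $X$, $L$ and the $R_i$ are unchanged. It satisfies (A), because it contains $\{0\}\times[\epsilon,1]$ and $1-\epsilon\ge w$. Its slope $s_1$ is $s-\epsilon/w$. With the same $a$ and $n$ we now have $a_1+ns_1\ne0$, and the previous paragraph applies.
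\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-3D}]
The three numbers $a_i+ns_i$ have sum zero, and by (3a) they do not all vanish. So (C) holds, and at most one of them is zero. Suppose that (D) fails. Then each $j$ has $a_j>0$ or $a_j=s_j=0$, and the latter happens for at most one $j$. If it never happens, then $a_1,a_2\ge1$ and $a_1+a_2<n$, contrary to (2b). If it happens for $j=1$, $2$ or $0$, we are in case (i), (ii) or (iii) of (3b) respectively, and these are excluded. Hence (D) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
F.~Berchtold and J.~Hausen.
\newblock Cox rings and combinatorics.
\newblock {\em Trans. Amer. Math. Soc.}, 359(3):1205--1252, 2007.

\bibitem{Castravet}
A.-M. Castravet.
\newblock Mori dream spaces and blow-ups.
\newblock arXiv:1701.04738.

\bibitem{CT}
A.-M. Castravet and J.~Tevelev.
\newblock $\overline{M}_{0,n}$ is not a Mori dream space.
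\newblock {\em Duke Math. J.}, 164(8):1641--1667, 2015.

\bibitem{Fulton}
W.~Fulton.
\newblock {\em Introduction to toric varieties}.
\newblock Princeton University Press, 1993.

\bibitem{GK1}
J.~L. Gonz\'alez and K.~Karu.
\newblock Some non-finitely generated Cox rings.
\newblock {\em Compos. Math.}, 152(5):984--996, 2016.

\bibitem{GK2}
J.~L. Gonz\'alez and K.~Karu.
\newblock Examples of non-finitely generated Cox rings.
\newblock arXiv:1708.09064.

\bibitem{GGK}
J.~Gonz\'alez Anaya, J.~L. Gonz\'alez and K.~Karu.
\newblock Curves generating extremal rays in blowups of weighted projective planes.
\newblock arXiv:2002.07123.

\bibitem{GNW}
S.~Goto, K.~Nishida and K.~Watanabe.
\newblock Non-Cohen-Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question.
\newblock {\em Proc. Amer. Math. Soc.}, 120(2):383--392, 1994.

\bibitem{He1}
Z.~He.
\newblock New examples and non-examples of Mori dream spaces when blowing up toric surfaces.
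\newblock arXiv:1703.00819.

\bibitem{He2}
Z.~He.
\newblock Mori dream spaces and blow-ups of weighted projective spaces.
\newblock arXiv:1803.11536.

\bibitem{HuKeel}
Y.~Hu and S.~Keel.
\newblock Mori dream spaces and GIT.
\newblock {\em Michigan Math. J.}, 48:331--348, 2000.

\bibitem{IK}
T.~Inagawa and K.~Kurano.
\newblock Some necessary and sufficient condition for finite generation of symbolic Rees rings.
\newblock arXiv:2204.01889.

\bibitem{LU}
A.~Laface and L.~Ugaglia.
\newblock On base loci of higher fundamental forms of toric varieties.
\newblock arXiv:1904.01511.

\bibitem{Lazarsfeld}
R.~Lazarsfeld.
\newblock {\em Positivity in algebraic geometry I}.
\newblock Springer, 2004.

\end{thebibliography}

\end{document}
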